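\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\dif{\mathop{}\!\mathrm d}
\def\ii{\mathrm i}
\def\ee{\mathrm e}
\def\tu{\tilde u}
\def\tv{\tilde v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{A superposition principle for integrable Weingarten surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bianchi superposition principle is known to extend to the constant
astigmatism equation $z_{yy} + (1/z)_{xx} + 2 = 0$. This equation is a
degenerate member of the family of integrable Weingarten equations found by
Baran and Marvan, who left open the problem of a B\"acklund transformation.
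We construct the transformation and its superposition principle for the whole
family, apart from two classical cases. Once a linear system is solved for the
seed, the new solutions, both curvature coordinates and the surfaces follow by
explicit formulas. Real surfaces are obtained in the hyperbolic as well as the
elliptic classes. Finally, we prove that no analytic Weingarten class outside
the family admits a nondegenerate B\"acklund transformation of the same type.
\end{abstract}

\section{Introduction}

Bianchi's permutability theorem turns a single integration into an unlimited
supply of pseudospherical surfaces and sine-Gordon solutions, see~\cite{RS}.
Hlav\'a\v{c} and Marvan~\cite{HM} carried this mechanism over to surfaces whose
principal radii of curvature differ by a constant. These are governed by the
{\it constant astigmatism equation}~\cite{BM1}
\begin{equation}\label{CAE}
z_{yy} + \Bigl(\frac1z\Bigr)_{xx} + 2 = 0.
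\end{equation}
The point of their formulas~\cite[Prop.~5]{HM} is that the curvature coordinates
$x,y$, which change along with $z$, are obtained algebraically as well.
Hlav\'a\v{c} later iterated the formulas in a closed matrix form~\cite{H1} and
found periodic solutions from a seed of Lipschitz type~\cite{H2}. Reciprocal
transformations were introduced in~\cite{HM2}. Manganaro and Pavlov~\cite{MP}
discovered solutions with no sine-Gordon counterpart, to which the formulas
of~\cite{HM} do not apply. All this work concerns the single
equation~\eqref{CAE}.

Yet \eqref{CAE} belongs to a larger family. Under restrictions on the jet order,
Baran and Marvan~\cite{BM2} classified the Weingarten surfaces whose Gauss
equation has an $\mathfrak{sl}(2)$-valued zero curvature representation with a
nonremovable parameter. In their generic class, which has an essential modulus,
the radii of curvature are related through an elliptic integral. They reported
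being unable to find a B\"acklund or Darboux transformation, and we know of no
later publication that provides one for this equation.

In this paper we extend the superposition principle from~\eqref{CAE} to the
family of Baran and Marvan, leaving out only the two classical cases named in
Section~\ref{sect:prelim}. The main results are Theorems~\ref{thm:BT}
and~\ref{thm:SP}. They give a B\"acklund transformation acting explicitly on both
curvature coordinates, a rational superposition formula, and determinants for the
$n$-fold transform of an arbitrary seed. The formulas of~\cite{HM} reappear as
the most degenerate case, now valid for seeds with no sine-Gordon counterpart too.

Several ingredients are borrowed. System~\eqref{harm} below is the harmonic map
equation for a complex form of the integrable ``sausage'' metric of Fateev,
Onofri and Zamolodchikov~\cite{FOZ}. For the undeformed sphere, its B\"acklund
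transformation goes back to Pohlmeyer~\cite{Poh}. We use the standard Darboux
technique~\cite{MS} and Sym's formula~\cite{Sym}. The superposition formula turns
out to be the lattice equation of Nijhoff, Quispel and Capel~\cite{NQC}, known as
Q3 with $\delta = 0$~\cite{ABS}. The closest classical relative is Bianchi's
transformation of surfaces isometric to quadrics~\cite{Bia,Din}, and we expect our
transformation to reduce to his on a focal surface (Remark~\ref{rem:quadric}).
What we offer as new is the explicit theory for the Weingarten surfaces and their
Gauss equation, in all real forms, together with its converse.

The paper is arranged as follows. In Section~\ref{sect:prelim} the integrable
classes are put into an algebraic normal form, and in Section~\ref{sect:char} we
derive a linear system for them. Section~\ref{sect:BT} contains the main results.
Reality and the surfaces are dealt with in Section~\ref{sect:real}. In
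Section~\ref{sect:conv} we show that transformations of this type exist for no
other Weingarten class.

\section{Preliminaries}\label{sect:prelim}

All statements are local and hold away from the zeros of the denominators that
occur. Let a surface without umbilic and parabolic points be referred to its
lines of curvature, so that
\[
\mathbf I = \rho_1^2P^2\dif x^2 + \rho_2^2Q^2\dif y^2, \qquad
\mathbf{III} = P^2\dif x^2 + Q^2\dif y^2,
\]
where $\rho_1,\rho_2$ are the principal radii of curvature. According
to~\cite[Prop.~1]{BM2}, on a Weingarten surface the coordinates can be
{\it adapted} so that $P,Q$ are functions of the radii and
\begin{equation}\label{radii}
\rho_1 - \rho_2 = \frac1{PQ}, \qquad
\dif\rho_1 = -\frac{\dif P}{P^2Q}, \qquad
\dif\rho_2 = \frac{\dif Q}{PQ^2}.
\end{equation}
We exclude tubes by assuming $\dif P/\dif Q \ne 0,\infty$. Up to offsetting, a
Weingarten class is thus a relation between $P$ and $Q$. The Mainardi--Codazzi
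equations hold identically, and the surfaces of the class correspond to solutions
of the Gauss equation
\begin{equation}\label{Gauss}
\Bigl(\frac{Q_x}P\Bigr)_x + \Bigl(\frac{P_y}Q\Bigr)_y + PQ = 0.
\end{equation}
For $P^2 = z = Q^{-2}$ this is~\eqref{CAE}. The integrable classes of~\cite{BM2}
are the solutions $\rho_1(\rho_2)$ of
\begin{equation}\label{ODE}
\rho_1''' = \frac{3\rho_1''^2}{2\rho_1'}
 - \frac{\rho_1' - 1}{\rho_1 - \rho_2}\rho_1''
 + \frac{2\rho_1'(\rho_1'^2 - 1)}{(\rho_1 - \rho_2)^2}.
\end{equation}

\begin{proposition}\label{prop:bil}
Equation~\eqref{ODE} holds if and only if
\begin{equation}\label{bil}
\alpha P^2Q^2 + \beta P^2 + \gamma Q^2 = \delta
\end{equation}
for some constants satisfying $\alpha\delta + \beta\gamma \ne 0$.
\end{proposition}

\begin{proof}
Put $k_1 = \rho_1''/\rho_1'$ and $k_2 = (\rho_1' + 1)/(\rho_1 - \rho_2)$.
By~\eqref{radii}, the logarithmic derivatives of $(P^{-2})'$ and $(Q^{-2})'$ are
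$k_1 + k_2$ and $-k_2$. Hence the Schwarzian derivatives of $P^{-2}$ and $Q^{-2}$
differ by $k_1' + 2k_2' - \frac12k_1^2 - k_1k_2$. This is the difference of the two
sides of~\eqref{ODE}, divided by $\rho_1'$. Two functions have equal Schwarzians
exactly when they are related by a M\"obius transformation.
\end{proof}

Two cases are classical, see~\cite[Table~1]{BM2} and the references given there.
If $\alpha = 0$, we have the linear Weingarten surfaces, covered by the usual
theory of minimal and constant curvature surfaces. If $\delta = 0$, we have the
class introduced by Weingarten and treated explicitly by Darboux and Bianchi.
Until Section~\ref{sect:conv} we assume $\alpha\delta \ne 0$.

After multiplying $y$ and the ambient space by a real or imaginary constant,
relation~\eqref{bil} becomes
\begin{equation}\label{normal}
P^2Q^2 + b^2P^2 + a^2Q^2 = 1, \qquad c^2 = 1 + a^2b^2 \ne 0,
\end{equation}
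with $a^2,b^2$ real. Interchanging $x$ and $y$ if necessary, we assume that either
$a \ne 0$ or $a = b = 0$. The generic class has $ab \ne 0$, while $a = b = 0$
is the constant astigmatism. If $b = 0$, we take $c = 1$. We parameterise the
curve~\eqref{normal} by
\[
Q = \frac{\sin ah}a, \qquad C = \cos ah, \qquad R^2 = Q^2 + b^2, \qquad
P = \frac CR,
\]
where $Q = h$ if $a = 0$. Note that
\begin{equation}\label{ident}
\dif Q = C\dif h, \qquad \dif R = PQ\dif h, \qquad b^2C^2 + c^2Q^2 = R^2.
\end{equation}
Finally, we denote
\[
\lambda_\pm = c \pm ab, \qquad t = 1 + 2a^2b^2,
\]
so that $\lambda_+\lambda_- = 1$ and $\lambda_\pm^2 = t \pm 2abc$.

\section{Characteristic coordinates and the linear system}\label{sect:char}

For any Weingarten class, define $g$ and $\zeta$ by
$g^2 = -\dif(P^2)/\dif(Q^2)$ and $\dif\zeta = g\dif Q/P$. Given a solution
of~\eqref{Gauss}, choose $\xi,\eta$ with $\dif\xi$ proportional to
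$\dif y + g\dif x$ and $\dif\eta$ to $\dif y - g\dif x$. They are real if the
equation is hyperbolic. If it is elliptic, they are complex conjugate isothermal
coordinates and $\partial_\xi,\partial_\eta$ are the Wirtinger derivatives.

Let ${*}\dif\xi = \dif\xi$, ${*}\dif\eta = -\dif\eta$. Then
\[
\dif y = g\,{*}\dif x, \qquad
{*}\dif\zeta = \frac{Q_x}P\dif y - \frac{P_y}Q\dif x,
\]
and~\eqref{Gauss} says that $\dif{*}\dif\zeta + PQ\dif x\wedge\dif y = 0$.
Consequently,
\begin{equation}\label{char}
(gx_\xi)_\eta + (gx_\eta)_\xi = 0, \qquad
\zeta_{\xi\eta} + gPQ\,x_\xi x_\eta = 0.
\end{equation}
Conversely, a solution of~\eqref{char} determines $y$ up to a constant and
solves~\eqref{Gauss} wherever $x_\xi x_\eta \ne 0$.

For the class~\eqref{normal} we have $g = c/R^2$. We introduce
\begin{equation}\label{uv}
\begin{aligned}
u &= \ee^{a(x + \ii h)}, & v &= \ee^{a(x - \ii h)} && \text{if } a \ne 0,\\
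u &= x + \ii h, & v &= x - \ii h && \text{if } a = 0,
\end{aligned}
\end{equation}
and $H = u^2 + v^2 - 2tuv$.

\begin{proposition}
System~\eqref{char} is equivalent to
\begin{equation}\label{harm}
u_{\xi\eta} = \frac{H_u}H u_\xi u_\eta, \qquad
v_{\xi\eta} = \frac{H_v}H v_\xi v_\eta.
\end{equation}
Moreover,
\begin{equation}\label{dy}
\dif y = -2ac\,\frac{{*}\dif(uv)}H \quad (a \ne 0), \qquad
\dif y = -2\,\frac{{*}\dif(u + v)}H \quad (a = 0).
\end{equation}
\end{proposition}

\begin{proof}
Since $\dif\zeta = c\dif h/R$, system~\eqref{char} reads
\[
x_{\xi\eta} = \frac{PQ}R(x_\xi h_\eta + x_\eta h_\xi), \qquad
h_{\xi\eta} = \frac{PQ}R(h_\xi h_\eta - x_\xi x_\eta).
\]
Equivalently, $w = x \pm \ii h$ satisfy
$w_{\xi\eta} = \mp\ii(PQ/R)w_\xi w_\eta$. If $a \ne 0$, then $H = -4a^2R^2uv$,
whence $uH_u/H = 1 - \ii PQ/(aR)$. If $a = 0$, then $H = -4R^2$, whence
$H_u/H = -\ii PQ/R$. The same holds for $v$ with $-\ii$ in place of $\ii$.
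Both assertions follow.
\end{proof}

\begin{definition}
A {\it parametric solution} is a pair of complex-valued functions $u,v$ of
$\xi,\eta$ satisfying~\eqref{harm}, with $H \ne 0$. The quantities $x,P,Q$ are
read off from~\eqref{uv}, and $y$ is a potential of~\eqref{dy}.
\end{definition}

Put $p = \lambda_-v - \lambda_+u$ and $q = \lambda_-u - \lambda_+v$, so that
$pq = -H$. Let
\[
A = \frac{u_\xi}p, \qquad A' = \frac{v_\xi}q, \qquad
B = -\frac{u_\eta}q, \qquad B' = -\frac{v_\eta}p
\]
(from now on, primes are not derivatives), and consider the linear system
\begin{equation}\label{lin}
\begin{aligned}
\psi_\xi &= A(\lambda\chi - \lambda_+\psi), &
\psi_\eta &= B(\lambda^{-1}\chi - \lambda_-\psi),\\
\chi_\xi &= A'(\lambda\psi - \lambda_+\chi), &
\chi_\eta &= B'(\lambda^{-1}\psi - \lambda_-\chi).
\end{aligned}
\end{equation}
It has the solutions $\Psi_+ = (1,1)$ for $\lambda = \lambda_+$ and
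$\Psi_- = (u,v)$ for $\lambda = \lambda_-$. It also has two symmetries.
The {\it transposition} interchanges $u$ with $v$, $\psi$ with $\chi$, and primed
with unprimed quantities. The {\it reflection} interchanges $\xi$ with $\eta$ and
$\lambda_+$ with $\lambda_-$, and replaces $\lambda$ with $1/\lambda$.

\begin{proposition}\label{prop:lin}
System~\eqref{lin} is compatible for all $\lambda \ne 0$ if and only
if~\eqref{harm} holds. In that case its fundamental matrix $\Phi$ satisfies
\begin{equation}\label{ydet}
2b\dif y = \dif\ln\frac{(\det\Phi)^2}H.
\end{equation}
\end{proposition}

\begin{proof}
Cross-differentiation gives
\begin{multline*}
\psi_{\xi\eta} - \psi_{\eta\xi}
= [A_\eta - \lambda_-A(B' - B)](\lambda\chi - \lambda_+\psi)\\
- [B_\xi - \lambda_+B(A' - A)](\lambda^{-1}\chi - \lambda_-\psi).
\end{multline*}
Since $AB = u_\xi u_\eta/H$ and $\lambda_+q - \lambda_-p = H_u$, the two brackets
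equal $u_{\xi\eta} - H_uu_\xi u_\eta/H$ divided by $p$ and $-q$, respectively.
The transposition takes care of $\chi$ and $v$.

Next, $(\ln\det\Phi)_\xi = -\lambda_+(A + A')$, while
\begin{align*}
(\ln H)_\xi + 2\lambda_+(A + A')
&= A'\frac{\lambda_-q + \lambda_+p}p + A\frac{\lambda_-p + \lambda_+q}q\\
&= 4abc\,\frac{(uv)_\xi}H = -2by_\xi.
\end{align*}
The $\eta$-component of~\eqref{ydet} follows by the reflection.
\end{proof}

\begin{proposition}\label{prop:shape}
Consider a system
\[
\begin{aligned}
\psi_\xi &= \lambda A_0\chi + A_1\psi, &
\psi_\eta &= \lambda^{-1}B_0\chi + B_1\psi,\\
\chi_\xi &= \lambda A_0'\psi + A_1'\chi, &
\chi_\eta &= \lambda^{-1}B_0'\psi + B_1'\chi,
\end{aligned}
\]
with coefficients independent of $\lambda$, compatible for all $\lambda \ne 0$.
Let $(\psi_\pm,\chi_\pm)$ be its solutions for $\lambda = \lambda_\pm$. Then
$u = \psi_-/\psi_+$, $v = \chi_-/\chi_+$ is a parametric solution wherever
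$H \ne 0$, and $(\psi/\psi_+,\chi/\chi_+)$ satisfies the corresponding
system~\eqref{lin}.
\end{proposition}

\begin{proof}
The division preserves the form of the system. The solution $(1,1)$ then fixes
the diagonal coefficients as in~\eqref{lin}, and the solution $(u,v)$ fixes
$A,A',B,B'$. It remains to apply Proposition~\ref{prop:lin}.
\end{proof}

\section{B\"acklund transformation and the superposition principle}
\label{sect:BT}

By a {\it B\"acklund parameter} we mean a pair of complex numbers $(s,\kappa)$
such that
\[
\kappa^2 = s^2 - 2ts + 1, \qquad s\kappa \ne 0,
\]
with $\kappa = s - 1$ if $b = 0$. We put $\ell = (s - \lambda_+^2)/\kappa$, so
that $1/\ell = (s - \lambda_-^2)/\kappa$.

\begin{theorem}\label{thm:BT}
For every parametric solution $u,v$ and every B\"acklund parameter, the Riccati
system
\begin{equation}\label{BT}
\begin{aligned}
H\tu_\xi &= [2(s - t)u\tu - \kappa(u^2 + \tu^2)]\,v_\xi,\\
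sH\tu_\eta &= [2(1 - st)v\tu + \kappa(v^2 + \tu^2)]\,u_\eta
\end{aligned}
\end{equation}
is compatible. If $\tv$ is determined from
\begin{equation}\label{fin}
\kappa(uv + \tu\tv) = s(u\tv + v\tu) - (u\tu + v\tv),
\end{equation}
then $\tv$ satisfies the transpose of~\eqref{BT}, and $\tu,\tv$ is a parametric
solution of the same class. Up to an additive constant, its second curvature
coordinate is
\begin{equation}\label{ty}
\tilde y = y + \frac1b\artanh
\frac{2abc\,(\tu\tv - uv)}{(s - t)(uv + \tu\tv) - \kappa(u\tv + v\tu)}
\end{equation}
if $b \ne 0$. If $b = 0$, then
\begin{equation}\label{ty0}
\tilde y = y + \frac2{(s - 1)(\tu - u)(\tv - v)} \times
\begin{cases}
a(\tu\tv - uv), & a \ne 0,\\
\tu + \tv - u - v, & a = 0.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu^2 = s$ and let $r = \chi_0/\psi_0$, where $(\psi_0,\chi_0)$
solves~\eqref{lin} for $\lambda = \mu$. Then
\[
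r_\xi = A'(\mu - \lambda_+r) + Ar(\lambda_+ - \mu r), \qquad
r_\eta = B'(\mu^{-1} - \lambda_-r) + Br(\lambda_- - \mu^{-1}r).
\]
For any solution of~\eqref{lin} put $f = \lambda\chi - \mu r\psi$ and
$f' = \lambda\psi - \mu\chi/r$. Using
$\lambda f' + \mu f/r = (\lambda^2 - s)\psi$, we obtain
\[
f_\xi = \lambda A'f' + [A'(\mu/r - \lambda_+) - \mu rA]f, \qquad
f_\eta = \lambda^{-1}r^2Bf' - \lambda_-B'f,
\]
and the transposed equations for $f'$. This system has the form required in
Proposition~\ref{prop:shape}. It is gauge equivalent to~\eqref{lin} for
$\lambda^2 \ne s$, hence compatible. On $\Psi_+$ the functions $f,f'$ take the
values $N = \lambda_+ - \mu r$, $N' = \lambda_+ - \mu/r$. Therefore,
\begin{equation}\label{Darboux}
\hat\psi = \frac{\lambda\chi - \mu r\psi}N, \qquad
\hat\chi = \frac{\lambda\psi - \mu\chi/r}{N'}
\end{equation}
satisfy system~\eqref{lin} of the parametric solution
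\begin{equation}\label{hatu}
\hat u = \frac{\lambda_-v - \mu ru}N = u + \frac pN, \qquad
\hat v = \frac{\lambda_-u - \mu v/r}{N'} = v + \frac q{N'},
\end{equation}
and $\hat A = A'N'/N$. By homogeneity, $\tu = \ell\hat u$, $\tv = \ell\hat v$ is a
parametric solution with the same linear system.

Eliminating $r$ from~\eqref{hatu}, we get
$(\lambda_+\hat u - \lambda_-v)(\lambda_+\hat v - \lambda_-u)
= s(\hat u - u)(\hat v - v)$, which is~\eqref{fin}. The same relation can be
written in either of the forms
\begin{equation}\label{fact}
q\tilde p = \kappa(\tu - u/\ell)(\tv - \ell v), \qquad
p\tilde q = \kappa(\tv - v/\ell)(\tu - \ell u).
\end{equation}
By~\eqref{hatu}, $N = \ell p/(\tu - \ell u)$ and $N' = \ell q/(\tv - \ell v)$.
Hence
\[
\tu_\xi = \hat A\tilde p
= \frac{\kappa v_\xi}{pq}(\tu - \ell u)(\tu - u/\ell),
\]
which is the first equation~\eqref{BT}. Now repeat the construction after the
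reflection, with the same $r$ and with the parameter
\begin{equation}\label{star}
(s^*,\kappa^*) = (1/s, -\kappa/s).
\end{equation}
We find $\hat u^* = \lambda_+^2\hat v$ and $\ell^* = \lambda_-^2\ell$, so that
$\tu^* = \tv$ and $\tv^* = \tu$. The first equation~\eqref{BT}, written for
$\tv^*$, is then the second equation for $\tu$. The initial value of $r$ is
arbitrary and $\tu$ is a M\"obius function of $r$. Therefore \eqref{BT} is
compatible and its general solution arises in this way.

The map~\eqref{Darboux} has the determinant $(s - \lambda^2)/(NN')$. If
$b \ne 0$, then \eqref{ydet} and~\eqref{fact} give, up to constant factors,
\[
\ee^{2b(\tilde y - y)}
\sim \frac{(\tu - \ell u)^2(\tv - \ell v)^2}{H\tilde H}
\sim \frac{(\tu - \ell u)(\tv - \ell v)}{(\ell\tu - u)(\ell\tv - v)}.
\]
Substituting $\ell^{\pm1} = (s - t \mp 2abc)/\kappa$, we obtain~\eqref{ty}.

The values of $u,v,\tu,\dif u,\dif v$ at a point can be prescribed arbitrarily.
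Thus the differential of~\eqref{ty}, evaluated by means of~\eqref{dy}
and~\eqref{BT}, is an algebraic identity in these quantities. It survives the
limit $b \to 0$, which gives the first line of~\eqref{ty0}. For $b = 0$,
equations \eqref{harm}, \eqref{BT} and~\eqref{fin} are invariant under a common
shift of $u,v,\tu,\tv$. Shifting by $1/a$ and letting $a \to 0$ turns the first
formula~\eqref{dy} into the second, and does the same to~\eqref{ty0}.
\end{proof}

To iterate the transformation, we need some notation. Given solutions
$\Psi_j = (\psi_j,\chi_j)$ of~\eqref{lin} for $\lambda = \mu_j$, let
$W(\Psi_1,\dots,\Psi_k)$ be the $k\times k$ determinant with the rows
\[
(\psi_j,\ \mu_j\chi_j,\ \mu_j^2\psi_j,\ \mu_j^3\chi_j,\ \dots).
\]
Let $W'$ be the same with $\psi$ and $\chi$ interchanged. For $n$ fixed, we write
\begin{gather*}
W_0 = W(\Psi_1,\dots,\Psi_n), \qquad
W_\pm = W(\Psi_1,\dots,\Psi_n,\Psi_\pm),\\
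W_{+-} = W(\Psi_1,\dots,\Psi_n,\Psi_+,\Psi_-),
\end{gather*}
and similarly for $W'$.

\begin{theorem}\label{thm:SP}
Let $u_j,v_j$, $j = 1,\dots,n$, be the transforms of $u,v$ determined by $\Psi_j$,
with parameters $(s_j,\kappa_j)$, where the numbers $s_j = \mu_j^2$ are distinct.
The result of performing all $n$ transformations does not depend on their order
and equals
\begin{equation}\label{nfold}
u_{1\dots n} = \ell_1\cdots\ell_n\frac{W_-}{W_+}, \qquad
v_{1\dots n} = \ell_1\cdots\ell_n\frac{W'_-}{W'_+}.
\end{equation}
Its second curvature coordinate is
\begin{equation}\label{nfoldy}
y_{1\dots n} = y + \frac1{2b}\ln\frac{HW_0W_0'}{W_{+-}W'_{+-}}
\end{equation}
if $b \ne 0$, and results from iterating~\eqref{ty0} if $b = 0$. In particular,
we have the superposition principle
\begin{equation}\label{SP}
(s_1 - s_2)(uu_{12} + u_1u_2)
= \kappa_1(uu_2 + u_1u_{12}) - \kappa_2(uu_1 + u_2u_{12}),
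\end{equation}
and the same equation holds for $v$.
\end{theorem}

\begin{proof}
At the $j$th step we apply~\eqref{Darboux}, using the image of $\Psi_j$ under the
preceding steps. By induction, the final $\hat\psi$ is a combination of the first
$n + 1$ terms of the sequence $\psi,\lambda\chi,\lambda^2\psi,\dots$, with
coefficients independent of $\lambda$. It vanishes on $\Psi_1,\dots,\Psi_n$ and
equals $1$ on $\Psi_+$. By Cramer's rule,
$\hat\psi = W(\Psi_1,\dots,\Psi_n,\Psi)/W_+$, and its leading coefficient is
$W_0/W_+$. The same holds for $\hat\chi$ with $W'$. Evaluation on $\Psi_-$
gives~\eqref{nfold}, which is symmetric in $1,\dots,n$.

The function $\lambda\hat\chi - \lambda_+\hat\psi$ is a combination of $n + 2$
terms of the same sequence. Its leading coefficient is $W_0'/W_+'$, and it vanishes
on $\Psi_1,\dots,\Psi_n,\Psi_+$. Its value on $\Psi_-$ is therefore
\[
\hat p = \frac{W_0'W_{+-}}{W_+'W_+}, \qquad\text{and likewise}\qquad
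\hat q = \frac{W_0W'_{+-}}{W_+W'_+}.
\]
The determinant of the map $(\psi,\chi) \mapsto (\hat\psi,\hat\chi)$ is
$\pm\prod_j(\lambda^2 - s_j)$ times the product $W_0W_0'/(W_+W_+')$ of the leading
coefficients. Now \eqref{nfoldy} follows from~\eqref{ydet}.

Finally, let $n = 2$ and $r_j = \chi_j/\psi_j$. By~\eqref{hatu},
\[
\mu_jr_j - \lambda_+ = \frac p{u - \hat u_j}, \qquad
\mu_jr_ju - \lambda_-v = \frac{p\hat u_j}{u - \hat u_j}.
\]
Dividing the $j$th row of $W_\pm$ by $\psi_j$ and reducing it by the last row,
we obtain
\[
\frac{W_-}{W_+} =
\frac{(s_2 - \lambda_-^2)\hat u_1(u - \hat u_2)
 - (s_1 - \lambda_-^2)\hat u_2(u - \hat u_1)}
{(s_2 - \lambda_+^2)(u - \hat u_2) - (s_1 - \lambda_+^2)(u - \hat u_1)}.
\]
With $\hat u_j = u_j/\ell_j$, this becomes
\begin{equation}\label{SPsolved}
u_{12} = \frac{(s_1 - s_2)u_1u_2 + u(\kappa_2u_1 - \kappa_1u_2)}
{(s_2 - s_1)u + \kappa_1u_1 - \kappa_2u_2},
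\end{equation}
which is~\eqref{SP}.
\end{proof}

\begin{example}
({\it Constant astigmatism}) Let $a = b = 0$, so that $z = Q^{-2}$ and
$u = x + \ii Q$. Relations \eqref{fin} and~\eqref{ty0} become
\[
(\tilde x - x)^2 + (\tilde Q - Q)^2 = \frac{4Q\tilde Q}{s - 1}, \qquad
\tilde y - y = \frac{\tilde x - x}{Q\tilde Q}.
\]
Up to the scaling symmetry of~\eqref{CAE}, these are the formulas
of~\cite[Prop.~5]{HM} with $\lambda_2 = 1$, $\lambda_1^2 = s$, $\ee^f = Q$, after
elimination of the sine-Gordon angle. Equation~\eqref{SP} says that the
cross-ratio of $u,u_1,u_{12},u_2$ is constant. The solutions of~\cite{MP} satisfy
$(z_x \pm zz_y)^2 + 4z^3 = 0$, i.e., $u_\xi v_\xi = 0$ or $u_\eta v_\eta = 0$.
Our theorems do not exclude them.
\end{example}

\section{Real solutions and the corresponding surfaces}\label{sect:real}

A single transform of a real solution may be complex. We show that two conjugate
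steps restore reality in every class.

Let $u,v$ come from a real Weingarten surface. Then $x$ is real, while each of
$a,Q,C$ is real or imaginary. It follows from~\eqref{uv} that
$(\bar u,\bar v) = \iota(u,v)$, where $\iota$ is a composition of some of the
commuting involutions
\[
(u,v) \mapsto (v,u), \qquad (u,v) \mapsto (-u,-v), \qquad
(u,v) \mapsto (1/u,1/v).
\]
For $a = 0$, only the first is involved. Put
$\mathcal K(u,v) = \iota(\bar u,\bar v)$.

By inspection, equations \eqref{BT}, \eqref{fin}, \eqref{SP}, together with their
transposes, are invariant under each involution applied to all solutions at once.
Moreover, $t$ is real. In the elliptic case, conjugation interchanges $\xi$ and
$\eta$. This is compensated by interchanging $\tu$ with $\tv$ and passing to the
parameter~\eqref{star}. Hence every transform $u_1,v_1$ has a {\it conjugate}
transform $u_2,v_2$, given by
\[
\begin{aligned}
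(u_2,v_2) &= \mathcal K(u_1,v_1), &
(s_2,\kappa_2) &= (\bar s_1,\bar\kappa_1) && \text{(hyperbolic case)},\\
(v_2,u_2) &= \mathcal K(u_1,v_1), &
(s_2,\kappa_2) &= (\bar s_1^*,\bar\kappa_1^*) && \text{(elliptic case)}.
\end{aligned}
\]

\begin{theorem}\label{thm:real}
The superposition of two conjugate transforms with $s_1 \ne s_2$ is a real
solution of the original class. That is, $P^2,Q^2$ are real, and so are the
curvature coordinates up to additive constants. Given a point of the seed, there
is a nonempty open set of parameters and initial values for which the result
corresponds to a real Weingarten surface near that point.
\end{theorem}

\begin{proof}
We first show that $\mathcal K$ fixes $(u_{12},v_{12})$. In the hyperbolic case,
$\mathcal K$ interchanges the indices $1,2$ in~\eqref{SP}, which leaves this
equation unchanged.

In the elliptic case, $\mathcal K$ in addition replaces $u_j,s_j,\kappa_j$ with
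$v_j,s_j^*,\kappa_j^*$. The resulting equation is~\eqref{SP} for the reflected
construction, in which $u_j^* = v_j$. The rows of the reflected determinants
$W_\pm$ are
\[
(\psi,\mu^{-1}\chi,\mu^{-2}\psi) = \mu^{-2}(\mu^2\psi,\mu\chi,\psi).
\]
Thus $W_-/W_+$ is multiplied by $\lambda_+^4$, while $\ell_1\ell_2$ is multiplied
by $\lambda_-^4$. Hence $u_{12}^* = u_{12}$, and likewise $v_{12}^* = v_{12}$.
Since \eqref{SP} determines the fourth solution uniquely, the claim follows.

If $a \ne 0$, then $Q^2 = -(u - v)^2/(4a^2uv)$ is invariant under $\iota$, hence
real for the new solution. The product $uv = \ee^{2ax}$ is real for $a$ real and
unimodular for $a$ imaginary, so that $\dif x$ is real. The case $a = 0$ is
obvious. As $\dif y = cR^{-2}{*}\dif x$, the new $\dif y$ is real or imaginary
according as the old one is, and becomes real on undoing the
normalisation~\eqref{normal}.

Finally, let $s_1$ approach a point of the real axis (hyperbolic case) or of the
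unit circle (elliptic case) at which $s\kappa \ne 0$. Then $s_2 - s_1 \to 0$ and
$\kappa_2/\kappa_1 \to \pm1$. At the given point, $u_1,v_1$ depend holomorphically
on the initial value of $r$, and $u_2,v_2$ antiholomorphically. For a generic
value we thus have $u_1 \ne \pm u_2$ and $v_1 \ne \pm v_2$ in the limit.
By~\eqref{SPsolved}, $(u_{12},v_{12})$ tends to $\pm(u,v)$ together with its
derivatives. Near the limit, therefore, $x_\xi x_\eta \ne 0$ and $P^2,Q^2$ have the
same signs as for the seed.
\end{proof}

The linear system of the new solution is solved by~\eqref{Darboux}, so the process
can be repeated without further integration. It remains to find the surfaces. We
identify $\mathbb C^3$ with $\mathfrak{sl}(2,\mathbb C)$, where
$X\cdot Y = \frac12\tr XY$, and denote the Pauli matrices by $\sigma_k$.

\begin{proposition}\label{prop:surf}
Let $\Phi$ be a fundamental matrix of~\eqref{lin}, holomorphic in $\lambda$, and
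let $\Theta = \diag(1,C + \ii aQ)\,\Phi$. At $\lambda = \ii$, put
$\mathbf f_k = \Theta^{-1}\sigma_k\Theta$ and let $\mathbf s$ be the traceless
part of $2\Theta^{-1}\partial_\lambda\Theta$. Then the Weingarten surface
corresponding to $u,v$ and its unit normal are
\begin{equation}\label{surf}
\mathbf r = c\,\mathbf s - \frac{bC}Q\mathbf f_3 - \rho_2\mathbf n, \qquad
\mathbf n = \frac{b\mathbf f_3 - Q\mathbf f_1}R,
\end{equation}
where $\rho_2(Q)$ is the function~\eqref{radii} that defines the class.
\end{proposition}

\begin{proof}
With $\varepsilon = C + \ii aQ$, formulas~\eqref{uv} give
\[
\frac A\varepsilon = -\frac{(x_\xi + \ii h_\xi)(bC - \ii cQ)}{2R^2}, \qquad
\frac B\varepsilon = \frac{(x_\eta + \ii h_\eta)(bC + \ii cQ)}{2R^2},
\]
and $\varepsilon A',\varepsilon B'$ result from replacing $\ii$ with $-\ii$.
Moreover,
$\lambda_\pm\varepsilon(bC \mp \ii cQ) = \pm aR^2 + bc \mp \ii QC$.
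Consequently, at $\lambda = \ii$ the traceless part of $\dif\Theta\,\Theta^{-1}$ is
$\frac\ii2\sum\vartheta_k\sigma_k$, where
\begin{gather*}
\vartheta_1 = -\frac{bC\dif x + cQ\,{*}\dif h}{R^2}, \qquad
\vartheta_2 = \frac{bC\dif h - cQ\,{*}\dif x}{R^2},\\
\vartheta_3 = \frac{bc\,{*}\dif h - QC\dif x}{R^2}.
\end{gather*}
In~\eqref{lin}, $\lambda$ occurs only with $\dif\xi$ and $\lambda^{-1}$ only with
$\dif\eta$. Hence
\[
\dif\mathbf f_1 = \vartheta_3\mathbf f_2 - \vartheta_2\mathbf f_3, \qquad
\dif\mathbf f_3 = \vartheta_2\mathbf f_1 - \vartheta_1\mathbf f_2, \qquad
\dif\mathbf s = {*}\vartheta_1\,\mathbf f_1 + {*}\vartheta_2\,\mathbf f_2.
\]
The vectors $\mathbf e_1 = \mathbf f_2$,
$\mathbf e_2 = -(b\mathbf f_1 + Q\mathbf f_3)/R$ and $\mathbf n$ are orthonormal.
Using~\eqref{ident}, we compute
\begin{align*}
\dif\mathbf n &= -\frac{b\vartheta_1 + Q\vartheta_3}R\,\mathbf e_1
 + \Bigl(\frac{b\dif Q}{R^2} - \vartheta_2\Bigr)\mathbf e_2
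 = P\dif x\,\mathbf e_1 + Q\dif y\,\mathbf e_2,\\
\dif\Bigl(c\,\mathbf s - \frac{bC}Q\mathbf f_3\Bigr)
 &= -\frac{\dif h}Q\mathbf f_1 - \frac{\dif x}Q\mathbf f_2
 + \frac{b\dif h}{Q^2}\mathbf f_3
 = \dif\rho_2\,\mathbf n - \frac{\dif x}Q\mathbf e_1.
\end{align*}
Therefore,
$\dif\mathbf r = -\rho_1P\dif x\,\mathbf e_1 - \rho_2Q\dif y\,\mathbf e_2$.
\end{proof}

For $s \ne -1$, the map~\eqref{Darboux} is invertible at $\lambda = \ii$ and yields
the new $\Phi$. Thus \eqref{surf} gives the transformed surfaces with no quadrature
other than the fixed function $\rho_2(Q)$. If the fundamental forms are real and
$\mathbf I$ is positive, a constant complex motion makes the surface real.

\begin{remark}\label{rem:quadric}
The focal surface $\mathbf r + \rho_2\mathbf n$ has the metric
$\dif\rho_2^2 + Q^{-2}\dif x^2$. For $a \ne 0$, this is the metric of the quadric
$X^2 + Y^2 + Z^2/c^2 = -1$, parameterised by
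$X \pm \ii Y = \ii\ee^{\pm ax}/(aQ)$, $Z = cC/(aQ)$.
\end{remark}

\begin{example}
({\it Multisoliton solutions in the generic class}) Let $a,b,c > 0$. We apply
Proposition~\ref{prop:shape} to the system $\psi_\xi = \lambda\chi$,
$\chi_\xi = \lambda\psi$, $\psi_\eta = \chi/\lambda$, $\chi_\eta = \psi/\lambda$
and its solutions
\[
\psi_j = \ee^{\theta_j} + \ii\ee^{-\theta_j}, \qquad \chi_j = \bar\psi_j, \qquad
\theta_j = \mu_j\xi + \frac\eta{\mu_j} + c_j.
\]
Here $j = +,-,1,\dots,n$, the constants are real, and $\mu_\pm = \lambda_\pm$.
Form the determinants from these solutions. The gauge factors $\psi_+,\chi_+$
cancel from \eqref{nfold} and from \eqref{ydet} combined with~\eqref{nfoldy}.
Up to translations of $x,y$, we obtain
\[
\ee^{ax}(C + \ii aQ) = \frac{W_-}{W_+}, \qquad
\ee^{by} = \Bigl|\frac{W_0}{W_{+-}}\Bigr|.
\]
These solutions are elementary for every $n$, with $x,y,P,Q$ real. For $n = 0$,
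with $\varphi = \theta_+ + \theta_-$ and $\tau = \theta_+ - \theta_-$, they read
\begin{gather*}
\tanh ax = -\tanh\varphi\tanh\tau, \qquad
\ee^{-2by} = a^2b^2\cosh^2\varphi + c^2\sinh^2\tau,\\
a^2Q^2 = \frac{\sinh^2\tau}{\cosh^2\varphi + \sinh^2\tau}.
\end{gather*}
Eliminating $\varphi,\tau$, we get
\[
\frac{a^2\cosh^2ax}{P^2} + \Bigl(1 + \frac{b^2}{Q^2}\Bigr)\sinh^2ax = \ee^{-2by},
\]
which, in view of~\eqref{normal}, is a quadratic equation for $Q^2(x,y)$.
\end{example}

\section{Weingarten classes admitting a B\"acklund transformation}
\label{sect:conv}

In this section the Weingarten relation is arbitrary, but analytic, and all
functions are holomorphic. With
\[
\mathbf v = \begin{pmatrix}\sqrt g\dif x\\ \dif\zeta\end{pmatrix}, \qquad
\Omega = \begin{pmatrix}0 & m_1\\ m_2 & 0\end{pmatrix}, \qquad
m_1 = \frac{\dif\sqrt g}{\dif\zeta}, \qquad m_2 = \sqrt g\,PQ,
\]
system~\eqref{char} takes either of the forms
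\begin{equation}\label{par}
(\partial_\eta + x_\eta\Omega)\,\mathbf v(\partial_\xi) = 0, \qquad
(\partial_\xi + x_\xi\Omega)\,\mathbf v(\partial_\eta) = 0.
\end{equation}

\begin{definition}
A {\it B\"acklund transformation of rank one} consists of equations
\begin{equation}\label{genBT}
w_\xi = a_1x_\xi + a_2\zeta_\xi, \qquad w_\eta = b_1x_\eta + b_2\zeta_\eta
\end{equation}
and functions $\tilde x,\tilde\zeta$, where $a_i,b_i,\tilde x,\tilde\zeta$ depend
on $x,\zeta,w$. We require that \eqref{genBT} be compatible on every solution
of~\eqref{char}, and that $\tilde x,\tilde\zeta$ then solve system~\eqref{char} of
the same or another Weingarten class.

Define matrices $L_\pm(x,\zeta,w)$ by
$\tilde{\mathbf v}(\partial_\xi) = L_+\mathbf v(\partial_\xi)$ and
$\tilde{\mathbf v}(\partial_\eta) = L_-\mathbf v(\partial_\eta)$. They agree on a
direction $e$ along which the two equations~\eqref{genBT} coincide. The
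transformation is {\it nondegenerate} if $\det L_+$ and $\det L_-$ are nonzero and
distinct, and $e$ depends on $w$.
\end{definition}

Some such condition is necessary, because the mere interchange of $x$ and $y$
(with $w = y$) is available in every class.

The transformation of Theorem~\ref{thm:BT}, with $w = \tu$, is nondegenerate.
Indeed, in the coordinates $u,v$ the matrix $L_+$ is antidiagonal and $L_-$ is
diagonal, so that $L_-^{-1}L_+$ has the eigenvalues $\pm1$. By~\eqref{BT}, the
slope $\dif u/\dif v$ of $e$ equals $-su^2/v^2$ at $\tu = 0$ and $-s$ at
$\tu = \infty$.

\begin{theorem}\label{thm:conv}
A Weingarten class that admits a nondegenerate B\"acklund transformation of rank
one satisfies~\eqref{ODE}.
\end{theorem}

\begin{proof}
In the space of $x,\zeta,w$ consider the distributions
\[
\mathcal H_+ = \ker(\dif w - a_1\dif x - a_2\dif\zeta), \qquad
\mathcal H_- = \ker(\dif w - b_1\dif x - b_2\dif\zeta).
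\]
They are distinct. Let the field $\hat e$ span their intersection, so that
$e = \mathbf v(\hat e)$. The first derivatives of a solution at a point are
arbitrary. Comparing~\eqref{par} with its counterpart for $\tilde{\mathbf v}$, we
therefore get
\begin{equation}\label{Lpar}
\dif L_\pm + \tilde\Omega L_\pm\dif\tilde x - L_\pm\Omega\dif x = 0
\quad\text{on } \mathcal H_\mp.
\end{equation}
Write $L_-^{-1}L_+ = EKE^{-1}$, where $K = \diag(1,k)$ and $k \ne 0,1$. Put
\[
\tilde E = L_-E, \qquad \theta = E^{-1}\mathbf v, \qquad
\omega = E^{-1}\dif E + E^{-1}\Omega E\dif x,
\]
and define $\tilde\theta,\tilde\omega$ similarly. Then~\eqref{Lpar} says that
$\tilde\omega = \omega$ on $\mathcal H_+$ and $\dif K + \tilde\omega K = K\omega$
on $\mathcal H_-$. It follows that $\tilde\omega_{11} = \omega_{11}$ identically,
and that the off-diagonal entries of $\omega$ and $\tilde\omega$ vanish on $\hat e$.

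Denoting $\dif/\dif\zeta$ by a dot, we have
$\dif\omega + \omega\wedge\omega = E^{-1}\dot\Omega E\dif\zeta\wedge\dif x$, and
similarly for $\tilde\omega$. Insert $\hat e$ into the $(1,1)$ entries of both
equations. The left-hand sides agree. The right-hand sides are multiples of
$\theta_2$ and $\tilde\theta_2$, respectively, the first with a factor that
vanishes only if $(E^{-1}\dot\Omega E)_{11}$ does. The forms
$\theta_2,\tilde\theta_2$ are independent, since their ratio is $1$ on
$\mathcal H_-$ and $k$ on $\mathcal H_+$. Hence $(E^{-1}\dot\Omega E)_{11} = 0$.
As $\dot\Omega$ is traceless, this means
\[
\tr T\dot\Omega = 0, \qquad\text{where}\quad T = E\diag(1,-1)E^{-1}.
\]
Since $\omega(\hat e)$ is diagonal, $\hat e(T) = -[\Omega,T]\,\hat e(x)$.
Differentiating along $\hat e$ and writing $e = (e_1,e_2)$, we obtain
\begin{equation}\label{second}
e_2\tr T\ddot\Omega + \frac{e_1}{\sqrt g}\tr T[\Omega,\dot\Omega] = 0.
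\end{equation}
Here $[\Omega,\dot\Omega] = \Delta\diag(1,-1)$ with
$\Delta = m_1\dot m_2 - m_2\dot m_1$.

Suppose that $\Delta \ne 0$. Then $\tr T\dot\Omega = 0$ gives
$(T_{12},T_{21}) = \nu(\dot m_1,-\dot m_2)$ for some function $\nu$, and $Te = e$
gives
\[
2T_{11}e_1e_2 = -\nu(\dot m_2e_1^2 + \dot m_1e_2^2).
\]
Since $e$ depends on $w$, we may assume $e_1e_2 \ne 0$. Then $\nu \ne 0$, because
$T \ne 0$. Multiplied by $e_2/\nu$, equation~\eqref{second} becomes
\[
(\dot m_1\ddot m_2 - \dot m_2\ddot m_1)e_2^2
= \frac\Delta{\sqrt g}(\dot m_2e_1^2 + \dot m_1e_2^2).
\]
The coefficients depend on $\zeta$ alone, while $e_1/e_2$ varies with $w$. Hence
$\dot m_2 \equiv 0$, and then $\dot m_1 = 0$, which contradicts $\Delta \ne 0$.

Thus $m_1/m_2 = -\dif(1/g)/\dif(Q^2)$ is constant, i.e., $1/g$ is an affine
function of $Q^2$. Since $\dif(P^2)/\dif(Q^2) = -g^2$, it follows that $P^2$ is a
M\"obius function of $Q^2$, and Proposition~\ref{prop:bil} applies.
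\end{proof}

\section{Conclusions}

We have extended the superposition principle for the constant astigmatism
equation to the generic integrable Weingarten class of Baran and Marvan and to
its intermediate degenerations. This supplies the B\"acklund transformation asked
for in~\cite{BM2}. One linear system, solved for the seed, yields the transformed
solutions of the Gauss equation, their curvature coordinates and the surfaces,
and conjugate pairs of steps preserve reality.

We have also seen that the family cannot be enlarged by nondegenerate
transformations of rank one. Transformations with several pseudopotentials, or
with coefficients depending on $y$ or on derivatives, are not covered by
Theorem~\ref{thm:conv}. Our results are local, and the singularities and global
shape of the new surfaces remain to be studied.

\end{document}
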